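\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,geometry}
\usepackage{hyperref}

\newtheorem{mthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CC}{\widehat{\C}}

\begin{document}

\title[Herman rings and omitted values]{Meromorphic functions with an omitted value: periodic curves and Herman rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a transcendental meromorphic function which omits a value has no Herman ring of any period. This was previously known for periods one and two, and under extra hypotheses on the function. The same proof shows that a rational map of degree $d$ with a critical point of local degree $d$ has no Herman ring. Both results follow from a description of the cycles of disjoint Jordan curves which such maps permute homeomorphically. An appendix contains examples showing that the hypotheses are needed.
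\end{abstract}

\maketitle

\section{Introduction}

Herman rings are the only periodic Fatou components which polynomials and entire functions never have, and it is usually difficult to decide whether a given family of maps contains one. The first examples are due to Herman \cite{Herman}, and Shishikura \cite{Shishikura} constructed rings of every period by surgery. Transcendental examples were given by Dom\'inguez and Fagella \cite{DF}, and Fagella and Peter \cite{FP} showed that one pole suffices to obtain any period. An entire function has no Herman ring because it omits the value $\infty$, so that the maximum principle applies. It is natural to ask whether the same holds for a meromorphic function which omits a \emph{finite} value. Here the classical argument fails, since a disk bounded by an invariant curve may be mapped onto the exterior of the next curve.

This question has been studied in a series of papers. Nayak and Zheng \cite{NZ} showed that a function with an omitted value has no invariant Herman ring. Nayak \cite{Nayak} excluded period two, and excluded all periods when the function has a single pole, when all its poles are multiple, or when one of its poles is omitted. Chakra, Chakraborty and Nayak \cite{CCN} determined the arrangements which rings of period three or four could have. Ghora and Nayak \cite{GN} bounded the period from below in terms of the number of poles surrounded by the cycle. To our knowledge the general question has remained open, even for period three. In this paper we answer it for all periods, with no assumption on the poles, the singular values or the growth of the function.

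The analogue of an omitted value for a rational map is a value with a single preimage. Herman rings were known not to occur for polynomials, for quadratic maps \cite{Shishikura} and for bicritical maps \cite{MilnorBicrit}. We show that one critical point of maximal local degree is enough, whatever the other critical points do.

Our method comes from the study of Thurston obstructions. The invariant curves in a cycle of Herman rings are permuted with degree one, just like the curves of a Levy cycle. Sharland \cite{Sharland} analysed the obstructions of cubic maps with two fixed critical points by counting degrees on the disks which the curves bound, and by splitting into cases according to where the distinguished points lie among these disks. One of his cases is modelled on the quadratic theory of Rees, Shishikura and Tan \cite{Tan}, which leads to a region mapped homeomorphically to itself with its boundary curves permuted. We follow this scheme, with the omitted value as the distinguished point. The injectivity of the map on the disks (Proposition~\ref{p:cases}) also underlies \cite{NZ,Nayak}. The new step is to take the first return of the \emph{outermost} curve around the omitted value. This produces a region of the kind just described, and a holomorphic map of degree greater than one cannot have such a region.

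\subsection{Herman rings and cycles of curves}

Throughout, a \emph{map} $f$ is either a rational map of degree at least $2$ or a transcendental meromorphic function on $\C$. The Fatou set of $f$ is the largest open set on which all the iterates are defined and form a normal family. Its complement in $\CC$ is the Julia set. We refer to \cite{Bergweiler,MilnorBook} for the basic theory. A Fatou component $H$ of period $p$ is a \emph{Herman ring} if $f^p \colon H \to H$ is conformally conjugate to an irrational rotation of an annulus.

\begin{defn}
A \emph{cycle of curves} of period $p$ for $f$ is a collection $\Gamma=\{\gamma_0,\dots,\gamma_{p-1}\}$ of pairwise disjoint Jordan curves in the domain of $f$ such that $f \colon \gamma_i \to \gamma_{i+1}$ is a homeomorphism for each $i$. Indices are taken modulo $p$.
\end{defn}

No smoothness is assumed, and the curves may meet the Julia set.

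\begin{lem}\label{l:ring}
Let $H$ be a Herman ring of period $p$ for $f$. Then there is a cycle of curves $\Gamma$ with $\gamma_i \subset f^i(H)$ such that
\begin{enumerate}
\item[(a)] $f^p$ preserves the orientation of $\gamma_0$;
\item[(b)] both components of $\CC \setminus \gamma_0$ meet the Julia set;
\item[(c)] no curve of $\Gamma$ contains a critical point.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\gamma_0 \subset H$ correspond to a circle which is invariant under the rotation, and put $\gamma_i=f^i(\gamma_0)$. These curves lie in different Fatou components, so they are disjoint. Since $f^p$ is injective on $H$, the map $f$ is injective on each $f^i(H)$. Thus $\Gamma$ is a cycle of curves and (c) holds. A rotation preserves orientation, which gives (a). Finally, $\gamma_0$ separates the two components of $\partial H$, and these lie in the Julia set.
\end{proof}

\begin{defn}
For $a \in \CC$, the \emph{fibre} of $a$ is the non-empty set
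\[
 E_a=\begin{cases} f^{-1}(a) & \text{if $f$ is rational,}\\ f^{-1}(a)\cup\{\infty\} & \text{if $f$ is transcendental.}\end{cases}
\]
We say that a cycle of curves $\Gamma$ \emph{does not split} the fibre of $a$ if $E_a$ is contained in a single component of $\CC \setminus \bigcup_i \gamma_i$.
\end{defn}

In this situation $a$ lies on no curve of $\Gamma$, since each point of $\gamma_{i+1}$ has a preimage on $\gamma_i$.

\subsection{Background on conformal maps}

We need three elementary facts. By a \emph{closed disk} we mean the closure of a Jordan domain in $\CC$. The first fact is a standard consequence of the argument principle.

\begin{lem}\label{l:disk}
Let $D$ be a Jordan domain and let $f$ be meromorphic in a neighbourhood of $\overline{D}$ and injective on $\partial D$. Suppose that $a \notin f(\overline{D})$, and let $D'$ be the component of $\CC \setminus f(\partial D)$ which does not contain $a$. Then $f$ maps $D$ conformally onto $D'$, and $\overline{D}$ homeomorphically onto $\overline{D'}$.
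\end{lem}

\begin{proof}
After composing with a M\"obius transformation we may assume that $a=\infty$. For $w \notin f(\partial D)$, the number of solutions of $f(z)=w$ in $D$ is the winding number of $f|_{\partial D}$ about $w$. This is $0$ for $w \notin \overline{D'}$ and $\pm1$ for $w \in D'$, and it cannot be negative. Hence each point of $D'$ is taken exactly once in $D$, and $f(D) \subseteq \overline{D'}$. Since $f(D)$ is open, it equals $D'$.
\end{proof}

\begin{lem}\label{l:schwarz}
Let $q \geq 2$, and let $B_1,\dots,B_q$ and $B_1',\dots,B_q'$ be two families of pairwise disjoint closed disks with $B_k \subseteq B_k'$ for all $k$. If the domains
\[
 U=\CC \setminus \bigcup_k B_k \qquad \text{and} \qquad U'=\CC \setminus \bigcup_k B_k'
\]
are conformally isomorphic, then $U=U'$.
\end{lem}

\begin{proof}
No complementary component of $U$ is a point. So for each $k$ there is a unique simple closed hyperbolic geodesic in $U$ which separates $B_k$ from the other disks, and it is the shortest curve in its free homotopy class. Let $L(U)$ be the sum of the lengths of these $q$ geodesics. (If $q=2$, the core curve is counted twice.) A conformal isomorphism permutes the ends of the domains, so $L(U)=L(U')$.

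Suppose that $U' \subsetneq U$. By the Schwarz lemma, the hyperbolic metric of $U$ is strictly smaller than that of $U'$ at every point of $U'$. The geodesic of $U'$ around $B_k'$ separates $B_k$ from the other disks $B_l$, so it is freely homotopic in $U$ to the geodesic around $B_k$. The latter is therefore strictly shorter. Summing over $k$ gives $L(U)<L(U')$, which is a contradiction.
\end{proof}

\begin{lem}\label{l:order}
Let $f$ be a map and let $U$ be the complement of $q \geq 2$ pairwise disjoint closed disks. Then no iterate of $f$ restricts to a conformal automorphism of $U$ which permutes the ends of $U$ non-trivially.
\end{lem}

\begin{proof}
Such an automorphism has finite order. Indeed, for $q \geq 3$ the automorphism group of $U$ is finite \cite{Heins}. For $q=2$ the domain is isomorphic to a round annulus centred at $0$, and an automorphism exchanging its ends has the form $z \mapsto \lambda/z$.

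So we would have $f^N=\mathrm{id}$ on $U$ for some $N \geq 1$. The iterate $f^N$ is meromorphic outside a closed countable set, and the complement of such a set is connected. Hence $f^N=\mathrm{id}$, and so $f$ is injective, outside a countable set. This is impossible, since $f$ takes uncountably many values at least twice.
\end{proof}

\subsection{Statement of the Main Theorems}

Our first theorem describes the cycles of curves which do not split some fibre.

\begin{mthm}\label{m:curves}
Let $\Gamma$ be a cycle of curves of period $p$ for a map $f$, and suppose that $\Gamma$ does not split the fibre of $a$. Let $D_i$ be the component of $\CC \setminus \gamma_i$ which is disjoint from $E_a$. Then exactly one of the following holds.
\begin{enumerate}
\item The point $a$ lies in none of the disks $D_i$. Then $f$ maps each $D_i$ conformally onto $D_{i+1}$, and these disks lie in the Fatou set.
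\item The point $a$ lies in precisely one of the disks $D_i$. Then $f^p$ reverses the orientation of each curve of $\Gamma$.
\end{enumerate}
\end{mthm}

Neither alternative can hold for the curves in a Herman ring, and we obtain the following.

\begin{mthm}\label{m:rings}
A map $f$ has no Herman ring in either of the following cases.
\begin{enumerate}
\item $f$ is a transcendental meromorphic function which omits a value.
\item $f$ is a rational map of degree $d$ with a critical point of local degree $d$.
\end{enumerate}
\end{mthm}

\begin{rem}
Part (2) covers all the maps $a+1/P$ with $P$ a polynomial of degree at least $2$, and all cubic rational maps with a double critical point. It also gives a proof of Shishikura's theorem for quadratic maps which uses no quasiconformal surgery.
\end{rem}

\section{Proof of Main Theorem \ref{m:curves}}

Fix $f$, $\Gamma$ and $a$ as in the statement. If $f$ is rational, we conjugate it by a M\"obius transformation so that $\infty \in E_a$. Then in all cases the curves lie in $\C$, the disk $D_i$ is the bounded component of $\C \setminus \gamma_i$, and $f$ is meromorphic near $\overline{D_i}$ and does not take the value $a$ on $\overline{D_i}$. Any two of the disks $D_i$ are either nested or disjoint.

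The way in which $f$ acts on the disks is determined by the position of $a$.

\begin{prop}\label{p:cases}
For each $i$, the map $f$ sends $D_i$ conformally onto $D_{i+1}$ if $a \notin D_{i+1}$, and conformally onto $\CC \setminus \overline{D_{i+1}}$ if $a \in D_{i+1}$. In both cases it is a homeomorphism between the closures.
\end{prop}

\begin{proof}
This is Lemma~\ref{l:disk} applied to $D_i$.
\end{proof}

We distinguish two cases.
\begin{itemize}
\item \emph{(Polynomial-like case).} No disk $D_i$ contains $a$.
\item \emph{(Quadratic-like case).} Some disk $D_i$ contains $a$.
\end{itemize}
The first case is the only one that occurs for a polynomial with $a=\infty$. The second resembles a non-degenerate Levy cycle of a quadratic map, where a curve separates the critical values from the critical points.

\subsection{Polynomial-like case}

Here the classical argument applies.

\begin{thm}\label{t:poly}
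If no disk $D_i$ contains $a$, then $f$ maps each $D_i$ conformally onto $D_{i+1}$, and each $D_i$ lies in the Fatou set.
\end{thm}

\begin{proof}
The first claim follows from Proposition~\ref{p:cases}. It shows that all the iterates of $f$ are defined on $D_i$ and take their values in the bounded set $\bigcup_k D_k$. They form a normal family by Montel's theorem.
\end{proof}

\subsection{Quadratic-like case}

The result of this section is the following.

\begin{thm}\label{t:quad}
If some disk $D_i$ contains $a$, then only one of them does, and $f^p$ reverses the orientation of each curve of $\Gamma$.
\end{thm}

The disks which contain $a$ are nested. We relabel the cycle so that $D_0$ is the largest of them. Let $j$ be the least positive integer with $a \in D_j$, so that $1 \leq j \leq p$, and put
\[
 \varphi=f^j.
\]

\begin{lem}\label{l:return}
The map $\varphi$ sends $D_0$ conformally onto $\CC \setminus \overline{D_j}$, and is a homeomorphism between the closures. If $j<p$, then $\overline{D_j} \subset D_0$.
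\end{lem}

\begin{proof}
None of $D_1,\dots,D_{j-1}$ contains $a$. By Proposition~\ref{p:cases}, each arrow in
\[
 D_0 \longrightarrow D_1 \longrightarrow \dots \longrightarrow D_{j-1} \longrightarrow \CC \setminus \overline{D_j}
\]
is a conformal isomorphism which extends to the closures. If $j<p$, then $\gamma_j$ is disjoint from $\gamma_0$. Both curves surround $a$, and $D_0$ is the largest disk containing $a$, so $\overline{D_j} \subset D_0$.
\end{proof}

We will show that $j<p$ is impossible. Suppose that $j<p$, and consider the disjoint closed disks
\[
 B_0=\CC \setminus D_0 \qquad \text{and} \qquad B_1=\overline{D_j}.
\]
By Lemma~\ref{l:return}, $\varphi$ maps the complement of $B_0$ conformally onto the complement of $B_1$. We follow the orbit of $B_1$ for as long as it stays in the complement of $B_0$. That is, for $k \geq 1$ we define
\[
 B_{k+1}=\varphi(B_k) \qquad \text{whenever } B_k \subset D_0.
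\]
Since $\varphi$ is injective on $D_0$, each $B_k$ which is defined is a closed disk, and
\begin{equation}\label{e:boundary}
 \partial B_k=\gamma_{kj}.
\end{equation}

\begin{lem}\label{l:orbit}
Suppose that $j<p$. Then there is an integer $q \geq 2$ such that $B_0,\dots,B_q$ are defined and
\begin{enumerate}
\item[(a)] the disks $B_0,\dots,B_{q-1}$ are pairwise disjoint;
\item[(b)] the disks $B_1,\dots,B_q$ are pairwise disjoint;
\item[(c)] either $B_q \subseteq B_0$ or $B_0 \subseteq B_q$.
\end{enumerate}
\end{lem}

\begin{proof}
The disks $B_1,\dots,B_p$ cannot all be defined and contained in $D_0$, since by \eqref{e:boundary} the boundary of $B_p$ would be $\gamma_0$. So there is a least $q \geq 1$ for which $B_q$ meets $B_0$, and $q \geq 2$ because $B_1 \subset D_0$.

For $2 \leq l \leq q$ we have $B_l \subset \varphi(D_0)=\CC \setminus B_1$, so $B_l$ is disjoint from $B_1$. If $2 \leq k<l \leq q$, then $B_k$ and $B_l$ are the images of the subsets $B_{k-1}$ and $B_{l-1}$ of $D_0$. Since $\varphi$ is injective on $D_0$, part (b) follows by induction on $k$. Part (a) follows from (b) and the choice of $q$.

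For (c), note that $B_0$ and $B_q$ both lie in $\CC \setminus B_1$, which is homeomorphic to the plane. In this plane they are the compact regions bounded by $\gamma_0$ and $\gamma_{qj}$. These two curves belong to $\Gamma$, so they are equal or disjoint. Since the regions meet, one of them contains the other.
\end{proof}

\begin{prop}\label{p:key}
We have $j=p$.
\end{prop}

\begin{proof}
Suppose that $j<p$, let $q$ be given by Lemma~\ref{l:orbit}, and put
\[
 U=\CC \setminus (B_0 \cup B_1 \cup \dots \cup B_{q-1}), \qquad U'=\CC \setminus (B_q \cup B_1 \cup \dots \cup B_{q-1}).
\]
Each of these domains is the complement of $q$ pairwise disjoint closed disks. The map $\varphi$ sends $D_0$ conformally onto $\CC \setminus B_1$, and it sends $B_k$ onto $B_{k+1}$ for $1 \leq k \leq q-1$. Hence it maps $U$ conformally onto $U'$.

The two families of disks differ only in that $B_0$ is replaced by $B_q$, and these two disks are nested. Lemma~\ref{l:schwarz} therefore applies, with the roles of $U$ and $U'$ exchanged if necessary, and gives $U=U'$. Thus $f^j$ is a conformal automorphism of $U$. It extends continuously to $\partial B_0$ and maps this curve onto $\partial B_1$, so it permutes the ends of $U$ non-trivially. This contradicts Lemma~\ref{l:order}.
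\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:quad}]
By Proposition~\ref{p:key}, none of $D_1,\dots,D_{p-1}$ contains $a$. By Lemma~\ref{l:return}, $f^p$ maps $D_0$ conformally onto $\CC \setminus \overline{D_0}$. A conformal map respects boundary orientations, and these two domains induce opposite orientations on $\gamma_0$. So $f^p$ reverses the orientation of $\gamma_0$. The same holds on $\gamma_i$, because $f^i \colon \gamma_0 \to \gamma_i$ conjugates the two return maps.
\end{proof}

\subsection{Proof of Main Theorem \ref{m:curves}}

\begin{proof}[Proof of Main Theorem~\ref{m:curves}]
In the polynomial-like case, Theorem~\ref{t:poly} gives alternative (1). In the quadratic-like case, Theorem~\ref{t:quad} gives alternative (2).
\end{proof}

\subsection{Herman rings and the Proof of Main Theorem \ref{m:rings}}

We first state what Main Theorem~\ref{m:curves} says about an arbitrary map with a Herman ring.

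\begin{thm}\label{t:split}
Let $\Gamma$ be the cycle of curves given by Lemma~\ref{l:ring} for a Herman ring of a map $f$. Then for every $a \in \CC$ which lies on no curve of $\Gamma$, the fibre $E_a$ meets at least two components of $\CC \setminus \bigcup_i \gamma_i$.
\end{thm}

\begin{proof}
The fibre is disjoint from the curves, since $f$ maps each curve to the next and $\infty$ lies on none of them when $f$ is transcendental. If it met only one component, Main Theorem~\ref{m:curves} would apply. Alternative (1) contradicts Lemma~\ref{l:ring}(b), and alternative (2) contradicts Lemma~\ref{l:ring}(a).
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{m:rings}]
Suppose that $f$ has a Herman ring, and let $\Gamma$ be as in Lemma~\ref{l:ring}.

In case (1), let $a$ be an omitted value. Every point on a curve of $\Gamma$ is a value of $f$, so $a$ lies on none of them. But $E_a=\{\infty\}$, which contradicts Theorem~\ref{t:split}.

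In case (2), let $c$ be a critical point of local degree $d$ and put $a=f(c)$, so that $E_a=\{c\}$. If $a$ lay on $\gamma_{i+1}$, then $c$ would lie on $\gamma_i$, contrary to Lemma~\ref{l:ring}(c). So Theorem~\ref{t:split} again gives a contradiction.
\end{proof}

We record three further consequences. The first replaces the omitted value by a Fatou component.

\begin{cor}
If a map $f$ has a Fatou component $V$ such that $f^{-1}(V)$ is connected, then $f$ has no Herman ring.
\end{cor}

\begin{proof}
Suppose that there is a Herman ring, with cycle of curves $\Gamma$. If $V$ belonged to its cycle, then $f^{-1}(V)$ would be the preceding ring, and every point of $V$ would have exactly one preimage. This is impossible for a rational map of degree at least $2$, and for a transcendental function by Picard's theorem. So $V$ and $f^{-1}(V)$ are disjoint from the curves of $\Gamma$.

If $f$ is transcendental, then $f^{-1}(V)$ is unbounded, so $f^{-1}(V) \cup \{\infty\}$ is connected. Hence in all cases the fibre of a point $a \in V$ lies in a connected set which avoids the curves. This contradicts Theorem~\ref{t:split}.
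\end{proof}

The second excludes Herman rings which have degenerated to curves in the Julia set.

\begin{cor}
Let $f$ be a transcendental meromorphic function with an omitted value, and let $\Gamma$ be a cycle of curves of period $p$ such that $f^p$ has no fixed point on $\gamma_0$. Then the bounded component of $\C \setminus \gamma_0$ lies in a Siegel disk. If $\gamma_0$ lies in the Julia set, then it is the boundary of this Siegel disk.
\end{cor}

\begin{proof}
The fibre of the omitted value is $\{\infty\}$, so $\Gamma$ does not split it. An orientation-reversing homeomorphism of a circle has a fixed point, so alternative (1) of Main Theorem~\ref{m:curves} holds. By Brouwer's theorem $f^p$ has a fixed point in $\overline{D_0}$, and this point lies in $D_0$. So the automorphism $f^p$ of $D_0$ is conjugate to a rotation. The rotation is irrational, since no iterate of $f$ is the identity on an open set, as we saw in Lemma~\ref{l:order}. Thus $D_0$ lies in a Siegel disk. If $\partial D_0$ lies in the Julia set, then $D_0$ is the whole Fatou component.
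\end{proof}

The third uses two known results. Bolsch \cite{Bolsch} proved that a periodic Fatou component of a meromorphic function has connectivity $1$, $2$ or $\infty$. Nayak \cite{Nayak} proved that, for the functions in the next statement, a doubly connected periodic component is a Herman ring. Main Theorem~\ref{m:rings} therefore gives the following.

\begin{cor}
Let $f$ be a transcendental meromorphic function which has an omitted value and a pole that is not omitted. Then every periodic Fatou component of $f$ is simply connected or infinitely connected.
\end{cor}

\appendix

\section{Examples}

The examples below are all known. We collect them to show that the hypotheses of the Main Theorems cannot be relaxed in the obvious ways.

\subsection{Rational maps}

For real $t$ and $b \geq 3$, let
\[
 f_{t,b}(z)=e^{2\pi i t}\, z^2\, \frac{z-b}{1-bz}.
\]
This cubic map restricts to an orientation-preserving homeomorphism of the unit circle.

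\begin{ex}
If $b>3$, the circle map is an analytic diffeomorphism. When its rotation number is Diophantine, the unit circle lies in a Herman ring \cite{Herman,MilnorBook}. The fibre of $\infty$ is $\{1/b,\infty\}$, and the circle separates these two points, as Theorem~\ref{t:split} requires. So in Main Theorem~\ref{m:rings}(2), local degree $d$ cannot be replaced by local degree $d-1$.
\end{ex}

\begin{ex}
If $b=3$, then
\[
 f_{t,3}(z)-e^{2\pi i t}=e^{2\pi i t}\,\frac{(z-1)^3}{1-3z}.
\]
So $1$ is a critical point of local degree $3$, and $f_{t,3}$ has no Herman ring. The unit circle is still a cycle of curves of period one on which orientation is preserved. Neither of the disks it bounds is mapped conformally, since $0$ and $\infty$ are critical points. Thus in Main Theorem~\ref{m:curves} it is necessary that the fibre avoid the curves, even when it is a single point.
\end{ex}

\subsection{Transcendental functions}

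\begin{ex}
Fagella and Peter \cite{FP} constructed transcendental meromorphic functions with exactly one pole which have Herman rings of any prescribed period. For these functions the value $\infty$ is taken at only one point. So in Main Theorem~\ref{m:rings}(1), the omitted value cannot be replaced by a value which is taken finitely often.
\end{ex}

\begin{ex}
For $0<c<1/2$ and suitable real $t$, the self-map
\[
 z \longmapsto e^{2\pi i t}\, z \exp\bigl(c\,(z-1/z)\bigr)
\]
of $\C \setminus \{0\}$ has a Herman ring containing the unit circle \cite{Baker}. It omits both $0$ and $\infty$, but it has two essential singularities, and the ring separates them. So Main Theorem~\ref{m:rings} does not extend to functions with a second essential singularity.
\end{ex}

\end{document}
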